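# A short proof of the spectral norm theorem for symmetric Boolean functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ada, Fawzi and Hatami proved that a symmetric Boolean function $f$ on $n$ bits satisfies $\log\|\hat f\|_1=\Theta(r\log(n/r))$ when $r\ge 2$. Here $r$ is the least integer such that $f$ is a constant or a signed parity on the Hamming weights $r,\dots,n-r$. We give a short, self-contained proof. Some high-order finite difference of $f$ is a nonzero integer, while an explicit polynomial shows that this difference is much smaller than $\|\hat f\|_1$. The argument covers every $r$ and also gives the sharper estimate $\log\|\hat f\|_1=\frac{r-1}{2}\log(n/r)+O(r)$.

## 1. Introduction

Logarithms are to base 2. For $f:\{0,1\}^n\to\mathbb R$, write
$$
f(x)=\sum_{S\subseteq[n]}\hat f(S)(-1)^{\sum_{i\in S}x_i},
\qquad
\|\hat f\|_1=\sum_{S\subseteq [n]}|\hat f(S)|.
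$$
The quantity $\|\hat f\|_1$ is the *spectral norm* of $f$.

Throughout, $f:\{0,1\}^n\to\{-1,1\}$ is symmetric, so $f(x)=F(x_1+\dots+x_n)$ for some $F:\{0,\dots,n\}\to\{-1,1\}$. Let $r=r(f)$ be the least integer $r\ge0$ such that $F(i)$ or $(-1)^iF(i)$ is constant on $r\le i\le n-r$. Equivalently, $r$ is least such that
$$
F(i)=F(i+2)\qquad\text{whenever } r\le i\le n-r-2. \tag{1}
$$
We always have $r\le n/2$. This is the parameter $\max\{r_0,r_1\}$ of [AFH12]. That paper requires $r_0,r_1<n/2$, and we also include the boundary case $r=n/2$.

**Theorem.** *If $r\le1$, then $1\le\|\hat f\|_1\le4$. If $r\ge2$, then*
$$
\frac1{96}\,r\log\frac nr\;\le\;\log\|\hat f\|_1\;\le\;3\,r\log\frac nr, \tag{2}
$$
*and moreover, with $k=r-1$,*
$$
\Big(\frac{n}{48k}\Big)^{k/2}\;\le\;\|\hat f\|_1\;\le\;4\Big(\frac{en}{k}\Big)^{k/2}. \tag{3}
$$

The case $r\le 1$ together with (2) is the main theorem of Ada, Fawzi and Hatami [AFH12], with explicit constants.

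### Previous work

The difficulty is the lower bound. The proof in [AFH12] finds $\ell_2$ Fourier mass on the middle levels, and it treats three ranges separately.

- For large $r$ bounded away from $n/2$, it combines a second-moment identity, entropy estimates for binomial coefficients and an inequality for the binary entropy function.
- For $r$ near $n/2$, it adapts a noise-sensitivity theorem of O'Donnell, Wright and Zhou [OWZ11].
- For bounded $r$, the first argument loses too many factors of $n$. Further computations handle $r=2$ and constant $r\ge3$.

To my knowledge, this is the only previous proof of the full theorem.

Two later papers give lower bounds that hold even for the approximate spectral norm. Ada, Fawzi and Kulkarni [AFK17] bound its logarithm below by $\Omega(r)-\frac12\log n$, using Razborov's trace-norm theorem. Chattopadhyay and Mande [CM17] obtain $\Omega(r)$ for $r\ge5$, using Paturi's theorem on approximate degree and Krause–Pudlák lifting. Neither lower bound contains the factor $\log(n/r)$.

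For the special case of Hamming balls, estimates of the type (3) appear in [HHH23]. See also [CHZZ24] for radius one.

### What is new

The main contribution is the proof of the lower bound in Section 2. It consists of three short lemmas, and the different ranges of $r$ are different parameter choices in one inequality. The only Fourier analysis it uses is the expansion of $f$ displayed above, and its only analytic tool is $1+t\le e^t$. It needs no noise sensitivity, hypercontractivity, approximation theory, entropy, or estimates of binomial coefficients.

Estimate (3) comes at no extra cost. For fixed $r\ge2$ it gives $\|\hat f\|_1=\Theta_r(n^{(r-1)/2})$. In [AFH12] this is shown for $r=2$, while the lower bound for fixed $r\ge3$ is $\Omega(n^{(r-1)/2-3/4})$.

Several ingredients are classical.

- First differences of step two already appear in [AFH12].
- Averaging a polynomial over permutations goes back to Minsky and Papert [MP69], and bounding a norm by a dual witness is standard.
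- The root count in Lemma 3 is the usual degree bound for two-valued polynomials; see [GR97].
- Playing a nonzero integer against a uniformly small integer polynomial is in the spirit of Gelfond and Schnirelmann; see [Mon94, Chapter 10].
- The upper bound is the standard Cauchy–Schwarz argument, as used in [CHZZ24].

No result from these sources is assumed.

## 2. The lower bound

Define the step-two difference $\Delta F(a)=F(a)-F(a+2)$. Its iterates are
$$
\Delta^dF(a)=\sum_{i=0}^d(-1)^i\binom di F(a+2i)\qquad(0\le a\le n-2d).
$$
Thus $\Delta^dF(a)$ is obtained from the polynomial $z^a(1-z^2)^d$ by replacing each power $z^\ell$ with $F(\ell)$.

The polynomial $z(1-z^2)^j$ is $O(1/\sqrt j)$ on $[-1,1]$. We first show that it has an equally small multilinear version.

**Lemma 1.** *For every integer $j\ge1$ there is a multilinear polynomial $P$ in $4j$ variables such that*
$$
P(z,\dots,z)=z(1-z^2)^j
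\qquad\text{and}\qquad
|P(y)|\le\sqrt{2/j}\quad\text{for all }y\in\{-1,1\}^{4j}.
$$

*Proof.* Let $\pi$ be a uniformly random permutation of $[4j]$, and put
$$
P(y)=\mathbb E_\pi\Big[\,y_{\pi(2j+1)}\prod_{i=1}^j\big(1-y_{\pi(2i-1)}y_{\pi(2i)}\big)\Big].
$$
This polynomial is multilinear, and $P(z,\dots,z)=z(1-z^2)^j$.

Fix $y\in\{-1,1\}^{4j}$ and let $s=\sum_i y_i$. From these $4j$ signs we are drawing, without replacement, $j$ pairs and then one more sign. A pair contributes the factor $2$ if its signs are opposite, and $0$ otherwise. If $|s|>2j$, there are not $j$ disjoint opposite pairs, so $P(y)=0$. Assume therefore that $|s|\le2j$.

Removing an opposite pair leaves the sum equal to $s$. When $m$ signs with sum $s$ remain, $(m+s)/2$ are positive and $(m-s)/2$ are negative. The next pair is then opposite with probability $\frac{m^2-s^2}{2m(m-1)}$. After $j$ opposite pairs, the last sign drawn has mean $s/(2j)$. Hence
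$$
P(y)=\frac{s}{2j}\prod_{m\in\{4j,\,4j-2,\,\dots,\,2j+2\}}\frac{m^2-s^2}{m(m-1)}.
$$
Each of the $j$ factors satisfies
$$
0\le\frac{m^2-s^2}{m(m-1)}
=\Big(1+\frac1{m-1}\Big)\Big(1-\frac{s^2}{m^2}\Big)
\le\exp\Big(\frac1{2j}-\frac{s^2}{16j^2}\Big).
$$
With $t=s^2/(8j)$, this gives $P(y)^2\le\frac2j\,t\,e^{1-t}\le\frac2j$. ∎

**Lemma 2 (differences are small).** *Let $j,q\ge1$ be integers and let $d=jq$. For every integer $a$ with $q\le a\le n-4d+q$,*
$$
|\Delta^dF(a)|\le(2/j)^{q/2}\,\|\hat f\|_1.
$$

*Proof.* Let $Q(y_1,\dots,y_n)$ be the product of $q$ copies of $P$ and $a-q$ single variables, with no variable shared between factors. This is possible because $4d+a-q\le n$. Then $Q$ is multilinear, and
$$
Q(z,\dots,z)=z^a(1-z^2)^d,
\qquad
|Q|\le(2/j)^{q/2}\ \text{ on }\{-1,1\}^n.
$$
Let $y^S\in\{-1,1\}^n$ be the vector that equals $-1$ exactly on $S$. Evaluating the Fourier expansion of $f$ at the indicator vector of a set $T\subseteq[n]$ gives
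$$
\sum_S\hat f(S)\prod_{i\in T}y^S_i=F(|T|).
$$
In other words, summing against $\hat f$ turns every multilinear monomial of degree $\ell$ into $F(\ell)$. By linearity,
$$
\sum_S\hat f(S)\,Q(y^S)=\Delta^dF(a).
$$
The triangle inequality finishes the proof. ∎

**Lemma 3 (some difference is not small).** *Suppose that $F(k)\ne F(k+2)$, $d\ge1$ and $k+4d\le n$. Then $|\Delta^dF(a)|\ge2$ for some $a$ with $k\le a\le k+2d$.*

*Proof.* Every value of $\Delta F$, and hence of $\Delta^dF$, is an even integer. So if the claim fails, then $\Delta^dF(k+2i)=0$ for $0\le i\le d$. This says that all $d$-th differences of the sequence
$$
F(k),\ F(k+2),\ \dots,\ F(k+4d)
$$
vanish, so the sequence is given by a polynomial of degree less than $d$. One of the values $\pm1$ occurs more than $d$ times among these $2d+1$ terms. The polynomial is therefore constant, contradicting $F(k)\ne F(k+2)$. ∎

**Proof of the lower bounds in the Theorem.** We always have $\|\hat f\|_1\ge|f(0)|=1$. Now let $r\ge2$ and $k=r-1$, so that $k\ge r/2$ and $n\ge2k+2$.

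By the minimality of $r$ in (1), either $F(k)\ne F(k+2)$ or $F(n-k)\ne F(n-k-2)$. Complementing all input bits replaces $F(i)$ by $F(n-i)$ and changes only the signs of the Fourier coefficients. So we may assume that $F(k)\ne F(k+2)$.

Let $j,q$ be positive integers with $q\le k$ and $d=jq\le n/12$. Then $k+6d\le n$, so Lemma 3 gives an $a$ with $|\Delta^dF(a)|\ge2$ and $q\le a\le k+2d\le n-4d$. By Lemma 2,
$$
\boxed{\ \|\hat f\|_1\ge2\,(j/2)^{q/2}\qquad\text{whenever } q\le k\text{ and }12jq\le n.\ } \tag{4}
$$
It remains to choose $j$ and $q$.

*Suppose $k\le n/48$.* Take $q=k$ and $j=\lfloor n/(12k)\rfloor\ge4$. Then $j/2\ge n/(48k)$, so (4) gives the lower bound in (3). Since $j/2\ge2$, we also have $n/k\le48(j/2)\le(j/2)^7$. Therefore
$$
\log\|\hat f\|_1\ge\frac k{14}\log\frac nk\ge\frac r{28}\log\frac nr.
$$

*Suppose $k>n/48$.* The lower bound in (3) is now less than $1$, so it holds. Since $n\ge r\log(n/r)$, it suffices for (2) to show that $\log\|\hat f\|_1\ge n/96$.

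If $n\ge48$, take $j=4$ and $q=\lfloor n/48\rfloor$ in (4). This gives $\log\|\hat f\|_1\ge1+q/2\ge n/96$. If $n<48$, apply Lemma 2 with $j=q=1$ and $a=k\le n-3$. This gives $2\le\sqrt2\,\|\hat f\|_1$, so $\log\|\hat f\|_1\ge1/2>n/96$. ∎

## 3. The upper bound

By the definition of $r$, the function $f$ differs from some $p\in\{\pm1,\pm\text{parity}\}$ on only $N\le2\sum_{i<r}\binom ni$ inputs. We have $\|\hat p\|_1=1$. The Cauchy–Schwarz inequality and Parseval's identity give
$$
\|\hat f\|_1\le1+\|\widehat{f-p}\|_1\le1+2^{n/2}\big(\mathbb E\,(f-p)^2\big)^{1/2}=1+2\sqrt N.
$$

If $r\le1$, then $N\le2$, so $\|\hat f\|_1\le1+2\sqrt2<4$.

If $r\ge2$ and $k=r-1$, then
$$
\sum_{i\le k}\binom ni\le\Big(\frac nk\Big)^k\Big(1+\frac kn\Big)^n\le\Big(\frac{en}k\Big)^k.
$$
Hence $\|\hat f\|_1\le4(en/k)^{k/2}$, which is the upper bound in (3). Finally, $k\ge r/2$ and $n/r\ge2$ give $en/k\le2en/r\le(n/r)^4$. Therefore
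$$
\log\|\hat f\|_1\le2+2r\log\frac nr\le3r\log\frac nr.
$$
This completes the proof of the Theorem. ∎
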